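\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\XS}{X\times S}
\newcommand{\DXS}{\cD_{X\times S/S}}
\newcommand{\Dcoh}{\mathsf{D}^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\Dhol}{\mathsf{D}^{\mathrm b}_{\mathrm{hol}}}
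\newcommand{\Drh}{\mathsf{D}^{\mathrm b}_{\mathrm{rhol}}}
\newcommand{\Dcc}{\mathsf{D}^{\mathrm b}_{\C\textup{-c}}}
\newcommand{\shom}{\mathcal{H}\!\mathit{om}}
\newcommand{\Rhom}{R\shom}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\Df}{{}_{\scriptscriptstyle\mathrm D}f}
\newcommand{\Di}{{}_{\scriptscriptstyle\mathrm D}i}
\newcommand{\Ot}{\cO^{t,S}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1.}\ }
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pSol}{{}^{\mathrm p}Sol}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The relative regular Riemann--Hilbert correspondence]{A short proof of the relative regular Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 32C38, 32S60}
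\keywords{Relative $\cD$-module, regular singularities, Deligne extension, tempered holomorphic function}

\begin{abstract}
Fiorot, Monteiro Fernandes and Sabbah have proved the Riemann--Hilbert correspondence for regular holonomic $\cD$-modules depending on a parameter in a complex manifold $S$ of any dimension. We give a shorter proof of their theorem, including the identification of the quasi-inverse $\RH^S$ and the stability of regular holonomicity under pullback. The parameter space is never blown up or replaced with a covering, and there is no induction on its dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the Riemann--Hilbert correspondence for holomorphic families of differential systems. Let $X$ and $S$ be complex manifolds of dimensions $d_X$ and $d_S$, let $p:\XS\to S$ be the projection, and let $\DXS$ be the sheaf of differential operators along its fibers. A coherent $\DXS$-module $\cM$ is \emph{holonomic} if $\Char\cM\subset\Lambda\times S$ for some closed conic Lagrangian analytic subset $\Lambda$ of $T^*X$. It is \emph{regular holonomic} if, in addition, its derived restriction $Li_s^*\cM$ to each fiber $X\times\{s\}$ has regular holonomic cohomology over $\cD_X$. Basic examples are the coherent $\cO_{\XS}$-modules with flat relative connection and, for $S=\C$, the module $\cO_{\XS}[1/h]\,h^s$ attached to a holomorphic function $h$ on $X$.

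On the topological side, an \emph{$S$-local system} is a $p^{-1}\cO_S$-module which is locally of the form $p^{-1}G$, with $G$ coherent over $\cO_S$. A $p^{-1}\cO_S$-module is \emph{$S$-$\C$-constructible} if it restricts to an $S$-local system on each $X_\alpha\times S$, for some complex analytic stratification $(X_\alpha)$ of $X$. Bounded complexes with regular holonomic, resp.\ $S$-$\C$-constructible, cohomology form the categories $\Drh(\DXS)$ and $\Dcc(p^{-1}\cO_S)$. We set $\pSol_X=\Rhom_{\DXS}(\,\cdot\,,\cO_{\XS})[d_X]$, and we recall the definition of $\RH^S_X$ in Section~\ref{sec:RH}.

The following two theorems are due to Fiorot, Monteiro Fernandes and Sabbah \cite{FMFS2}.

\begin{theoremintro}[Pullback]\label{th:1}
For every holomorphic map $f:X'\to X$, the derived pullback $\Df^*$ sends $\Drh(\DXS)$ to $\Drh(\cD_{X'\times S/S})$.
\end{theoremintro}

\begin{theoremintro}[The correspondence]\label{th:2}
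The contravariant functor
\[
\pSol_X:\Drh(\DXS)\longrightarrow\Dcc(p^{-1}\cO_S)
\]
is an equivalence of categories, and $\RH^S_X$ is a quasi-inverse.
\end{theoremintro}

When $d_S\geq2$, a torsion-free coherent $\cO_S$-module need not be locally free. The proof in \cite{FMFS2} meets this difficulty by changing the base, through Rossi's flattening theorem, ramified coverings and resolutions of singularities. It therefore needs a theorem on projective pushforward along the base, and several inductions on $d_S$. It also uses moderate growth on the real blow-up, and a general pushforward theorem for $\RH^S$. We replace all of this with four observations.

\begin{enumerate}
\item By the Artin--Rees lemma, regularity can be read on the non-derived fibers $\cM/\fm_s\cM$ (Proposition~\ref{prop:reg}).
\item Along a normal crossing divisor, the absolute theory bounds the pole order of a section modulo each $\fm_s^k$. Baire's theorem makes the bound uniform, with no flatness assumption (Theorem~\ref{th:Dtype}).
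\item By the Cayley--Hamilton theorem, an $S$-local system on the complement of such a divisor has, locally, a finite resolution by locally free ones (Lemma~\ref{lem:monodromy}).
\item By Noether normalization, $S$-$\C$-constructible sheaves are locally built from $S$-local systems on complements of hypersurfaces (Proposition~\ref{prop:right}). So $\RH^S$ only has to be transported through a map which is biholomorphic where the sheaf is nonzero.
\end{enumerate}
Full faithfulness then follows in a few lines from Theorem~\ref{th:1}, because $\Rhom(\cM,\cN)$ is the de~Rham complex of a tensor product.

\subsection*{Comparison with earlier work}
\begin{enumerate}
\item Like \cite{FMFS2}, we rely on the absolute correspondence of Kashiwara \cite{Ka84} and Mebkhout \cite{Me}, on resolution of singularities in $X$, on the general theory of relative holonomic modules, and on the construction of relative tempered functions. These results are stated in Sections~\ref{sec:review} and~\ref{subsec:site}. No result of \cite{FMFS1,FMFS2} is used.
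\item For $d_S=1$, essential surjectivity was proved in \cite{MFS2} and the equivalence in \cite{FMFS1}. For $d_S\geq2$ we know of no earlier proof besides \cite{FMFS2}, on which later work such as \cite{MF} is based.
\item The reduction to normal crossings by induction on the support goes back to \cite{Ka84}. From \cite{MFS1,MFS2,FMFS1,FMFS2} we borrow the use of Nakayama's lemma, the local models $\cE(G,A)$ and their untwisting by $x^A$. Step~2 of Theorem~\ref{th:loc}, and the passage from localization to pullback and tensor product, follow \cite{FMFS2}.
\item Reduction modulo powers of a maximal ideal is used for regular singular connections in \cite{HdS,HdST}, and occurs in \cite{FMFS2} as restriction to fat points. The Baire argument is modelled on the classical one for separately rational functions. The direct summand in Proposition~\ref{prop:right} comes from the usual trace argument for finite coverings.
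\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:review} lists the results we quote, and Section~\ref{sec:reg} treats the regularity condition. Modules of D-type are described in Section~\ref{sec:Dtype}, where Theorem~\ref{th:1} is proved. In Section~\ref{sec:RH} we compute $\RH^S_X$ on extensions by zero of $S$-local systems. Theorem~\ref{th:2} is proved in Section~\ref{sec:proof}.

\section{A review on absolute and relative holonomic $\cD$-modules}\label{sec:review}

We abbreviate $\cO=\cO_{\XS}$, $\cD=\DXS$ and $\cR=p^{-1}\cO_S$, and we write $f$ for $f\times\Id_S$. For $Z\subset X$, ``over $Z$'' means ``on $Z\times S$''. If $Y$ is a hypersurface of $X$, possibly empty, then $j:X^*=X\smallsetminus Y\hookrightarrow X$ is the inclusion and $\cM(*Y)$ is the localization of $\cM$ along $Y\times S$. We call $\cM$ \emph{localized} if $\cM=\cM(*Y)$. A \emph{modification along $Y$} is a proper map of manifolds $f:X'\to X$, biholomorphic over $X^*$, such that $Y'=f^{-1}(Y)$ is a hypersurface. Finally, $\Sol=\Rhom_\cD(\,\cdot\,,\cO)$ and $\DR=\Rhom_\cD(\cO,\,\cdot\,)$.

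\subsection{The absolute case}
We use the basic theory of coherent analytic sheaves freely, together with the following results. For (A1) and (A2), see \cite{KK,Ka84,Me}.
\begin{itemize}
\item[(A1)] Regular holonomic $\cD_X$-modules are stable under extensions and coherent subquotients. The categories $\Drh(\cD_X)$ are stable under duality, pullback, tensor product, localization and proper pushforward.
\item[(A2)] For $M,N\in\Drh(\cD_X)$, the morphism $\Rhom_{\cD_X}(M,N)\to\Rhom(\Sol N,\Sol M)$ is an isomorphism. If $M$ is localized along $Y$, then $(\Sol M)|_Y=0$. Consequently, a morphism defined on $X^*$ between localized regular holonomic $\cD_X$-modules extends to $X$.
\item[(A3)] A regular meromorphic connection with poles along a normal crossing divisor has a unique locally free logarithmic lattice whose residues have all their eigenvalues of real part in $[0,1)$ \cite[Prop.\,II.5.4]{De}. We call it the \emph{canonical lattice}.
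\item[(A4)] Let $Z\subset X$ be a closed analytic subset with $Z\smallsetminus Y$ smooth of pure dimension. Locally on $X$, there is a modification $f$ along $Y$ such that the closure $Z'$ of $f^{-1}(Z\smallsetminus Y)$ is smooth and $Z'\cap Y'$ is a normal crossing divisor in $Z'$ \cite{Hi,BM}.
\end{itemize}

\subsection{The relative case}
An $\cO$-module is \emph{$\cO$-good} on an open set if it is there a filtered inductive limit of coherent modules. It is \emph{quasi-coherent} if it is locally $\cO$-good. Both properties are preserved by pullback and localization. For a proper map $f:X'\to X$, a coherent $\cD_{X'\times S/S}$-module is \emph{$f$-good} if it is $\cO$-good near each $f^{-1}(x)\times\{s\}$.

The following results hold for any $d_S$, and none of them involves regularity.
\begin{itemize}
\item[(R1)] Quasi-coherent modules are stable under kernels and cokernels. A coherent $\cD$-module is quasi-coherent, and its quasi-coherent $\cD$-submodules and quotients are coherent (as in \cite[\S4.7]{Ka03}).
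\item[(R2)] The projection to $T^*X$ of the characteristic variety of a holonomic module is a union of irreducible components of $\Lambda$ \cite[Lem.\,2.10]{FMF}. Hence holonomicity is a local property on $X$.
\item[(R3)] The duality functor $\bD$ preserves $\Dhol(\cD)$ \cite[Prop.\,2.5]{SS}. The functors $\Sol$ and $\DR$ send $\Dhol(\cD)$ to $\Dcc(\cR)$, and $\bD'=\Rhom_\cR(\,\cdot\,,\cR)$ is an involution of $\Dcc(\cR)$ \cite[Th.\,3.7 and Prop.\,2.23]{MFS1}.
\item[(R4)] If $f$ is proper and $\cN$ is holonomic and $f$-good, then $\Df_*\cN\in\Dhol(\cD)$ \cite[Th.\,4.2 and Cor.\,4.3]{SS}.
\item[(R5)] (Kashiwara's equivalence; cf.\ \cite[\S4.8]{Ka03}, \cite[\S1]{MFS2}.) Let $i:Z\hookrightarrow X$ be a closed submanifold with ideal $\mathcal I$. Then $\Di_*$ is an $\cO_S$-linear equivalence from $\cD_{Z\times S/S}$-modules to those $\cD$-modules whose sections are locally killed by powers of $\mathcal I$. Locally, its inverse takes the sections killed by $\mathcal I$. Both functors preserve coherence and holonomicity. A module $\cE$ is $\cO_{Z\times S}$-coherent if $\Di_*\cE$ is coherent with characteristic variety in $T^*_ZX\times S$.
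\item[(R6)] Taking horizontal sections is an equivalence from $\cO$-coherent $\cD$-modules to $S$-local systems \cite[Th.\,I.2.23]{De}. For $X$ connected, $S$-local systems correspond by monodromy to coherent $\cO_S$-modules with an action of $\pi_1(X)$ \cite[Appendix]{MFS2}.
\end{itemize}

Let $\fm_s\subset\cO_S$ be the ideal of a point $s$. The functor $Li_s^*$ is computed by the Koszul complex of local coordinates centered at $s$. It therefore commutes with $\Rhom$, tensor products, pullbacks and proper pushforwards (cf.\ \cite[Prop.\,3.1]{MFS1}). Nakayama's lemma, applied to the top cohomology of a stalk, gives
\begin{equation}\label{eq:Nak}
F\in\Dcc(\cR)\ \text{ and }\ (Li_s^*F)_x=0\quad\Longrightarrow\quad F_{(x,s)}=0.
\end{equation}

\begin{lemma}\label{lem:qc}
Let $\cN$ be a quasi-coherent $\cD$-module, localized along $Y$.
\begin{enumerate}
\item A local section of $\cN$ which vanishes over $X^*$ is zero.
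\item Let $\cM$ be a $\cD$-module. A morphism of sheaves $u:\cM\to\cN$ which is $\cD$-linear over $X^*$ is $\cD$-linear.
\item If moreover $\cM$ is quasi-coherent and localized, and $u$ is bijective over $X^*$, then $u$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
A section as in (1) generates a coherent $\cO$-module supported over $Y$. By the Nullstellensatz it is locally killed by a power of an equation of $Y$, so it is zero. For (2), apply (1) to the sections $u(Pm)-Pu(m)$. For (3), apply (1) to the kernel and the cokernel of $u$.
\end{proof}

\section{Regular holonomic $\DXS$-modules}\label{sec:reg}

\subsection{A characterization of regularity}
For a quasi-coherent $\cD$-module $\cM$, we consider the condition
\begin{itemize}
\item[(Reg)] for every $s\in S$, the $\cD_X$-module $\cM/\fm_s\cM$ is regular holonomic.
\end{itemize}

\begin{proposition}\label{prop:reg}\mbox{}
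\begin{enumerate}
\item If $\cM$ satisfies \textup{(Reg)}, then every $\cM/\fm_s^k\cM$ is a regular holonomic $\cD_X$-module.
\item If $\cM$ is coherent and satisfies \textup{(Reg)}, so do its coherent subquotients.
\item Let $\cM\in\Dcoh(\cD)$. All $\cH^k\cM$ satisfy \textup{(Reg)} if and only if $Li_s^*\cM\in\Drh(\cD_X)$ for all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $\fm_s^k\cM/\fm_s^{k+1}\cM$ is a quasi-coherent quotient of a finite sum of copies of $\cM/\fm_s\cM$. We conclude by (R1) and (A1).

(2) The case of a quotient is clear. Let $\cN\subset\cM$ be coherent and let $(x,s)\in\XS$. The ring $\cD_{(x,s)}$ is Noetherian and $\fm_s$ is generated by finitely many central elements, so the Artin--Rees lemma applies. It gives $k$ such that $\cN\cap\fm_s^k\cM\subset\fm_s\cN$ at $(x,s)$, hence near $(x,s)$ by coherence. There, $\cN/\fm_s\cN$ is a quotient of the quasi-coherent submodule $\cN/(\cN\cap\fm_s^k\cM)$ of $\cM/\fm_s^k\cM$, and (1) applies.

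(3) Let $\cM$ be a coherent module satisfying (Reg). The cohomology modules of its Koszul complex are coherent subquotients of finite sums of copies of $\cM$, and they are killed by $\fm_s$. By (2) they are regular holonomic over $\cD_X$. The direct implication follows by truncation. Conversely, let $\cH^b\cM$ be the top cohomology of $\cM$. Then $\cH^b\cM/\fm_s\cH^b\cM=\cH^bLi_s^*\cM$, so $\cH^b\cM$ satisfies (Reg). By the direct implication, $\tau^{<b}\cM$ inherits the hypothesis, and we conclude by induction on the amplitude.
\end{proof}

Thus a holonomic module is regular if and only if it satisfies (Reg), and regular holonomic modules are stable under extensions and coherent subquotients. In view of (R3) and (A1), $\Drh(\cD)$ is a triangulated category stable under $\bD$.

\subsection{Pushforward by a modification}

\begin{lemma}\label{lem:modif}
Let $f:X'\to X$ be a modification along $Y$. Let $\cN$ be an $f$-good regular holonomic $\cD_{X'\times S/S}$-module, localized along $Y'$. Then $R^kf_*\cN=0$ for $k>0$, and $f_*\cN$ is a regular holonomic $\cD$-module, localized along $Y$.
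\end{lemma}

\begin{proof}
The Jacobian determinant of $f$ is invertible in $\cO_{X'}(*Y')$, so the localized transfer module is free of rank one over $\cD_{X'\times S/S}(*Y')$. Hence $\Df_*\cN\simeq Rf_*\cN$, where vector fields on $X$ act through their meromorphic lifts. This complex is holonomic by (R4), and regular by (A1) and Proposition~\ref{prop:reg}(3). Its cohomology is localized, and vanishes over $X^*$ in positive degrees. We conclude by Lemma~\ref{lem:qc}(1).
\end{proof}

\section{$\DXS$-modules of D-type and applications}\label{sec:Dtype}

\subsection{Local models}\label{subsec:models}
In this subsection, $X$ is a polydisc centered at $0$ and $Y$ is the divisor $D=\{x_1\cdots x_\ell=0\}$. For a coherent $\cO_S$-module $G$ with commuting endomorphisms $A=(A_1,\dots,A_\ell)$, we set
\[
\cE(G,A)=\cO(*D)\otimes_\cR p^{-1}G,\qquad\nabla=d_{\XS/S}+\sum_{i=1}^\ell A_i\,\frac{dx_i}{x_i}.
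\]
Its horizontal sections over $X^*$ form an $S$-local system $L(G,A)$.

\begin{lemma}\label{lem:model}
The module $\cE(G,A)$ is regular holonomic. Its characteristic variety lies in $\Lambda_D\times S$, where $\Lambda_D$ is the union of the conormal bundles of the natural strata of $(X,D)$.
\end{lemma}

\begin{proof}
We may work locally on $S$. Lift the $A_i$ to matrices by means of generators of $G$, and choose an integer $N$ larger than their norms. Then $A_i+m$ is surjective for all integers $m\leq-N$. The formula $\partial_i(x^\nu\otimes g)=x_i^{-1}x^\nu\otimes(A_i+\nu_i)g$ shows that the $\cO$-coherent submodule $\cE_N=(x_1\cdots x_\ell)^{-N}\cO\otimes p^{-1}G$ generates $\cE(G,A)$ over $\cD$. So $\cE(G,A)$ is coherent, by (R1).

The submodule $\cE_N$ is stable under $x_i\partial_i$ for $i\leq\ell$ and under $\partial_i$ for $i>\ell$. The symbols of these operators, which define $\Lambda_D$, therefore kill the graded module of the good filtration $F_\bullet\cD\cdot\cE_N$. Lastly, the fiber at $s$ is the regular meromorphic connection $\cO_X(*D)\otimes_\C G/\fm_sG$, so (Reg) holds.
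\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $L$ be an $S$-local system on $X^*\times S$ and let $s_o\in S$. After shrinking $S$ around $s_o$, the following holds.
\begin{enumerate}
\item $L\simeq L(G,A)$, where the eigenvalues of each $A_i$ on $G/\fm_{s_o}G$ have real part in $[0,1)$.
\item There is an exact sequence $0\to L_{d_S}\to\dots\to L_0\to L\to0$ in which each $L_m$ is of the form $L(G',A')$ with $G'$ free over $\cO_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R6), $L$ is given by a coherent module $G$ with commuting automorphisms $T_1,\dots,T_\ell$. Lift $T_i$ to a matrix by means of a minimal system of generators of $G_{s_o}$. This matrix is invertible near $s_o$; let $P_i\in\cO_S[t]$ be its characteristic polynomial. Since $P_i(T_i)=0$, the sheaf $G$ is a module over the commutative algebra
\[
B=\cO_S[t_1,\dots,t_\ell]/(P_1(t_1),\dots,P_\ell(t_\ell)),
\]
which is free of finite rank over $\cO_S$.

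The roots of the $P_i$ at $s_o$ form a finite set $\Sigma\subset\C^*$. Choose a holomorphic function $\lambda$ near $\Sigma$ such that $\exp(-2\pi\mathrm i\lambda(z))=z$ and $\operatorname{Re}\lambda(\Sigma)\subset[0,1)$. Cauchy's formula defines holomorphic sections $a_i=\lambda(t_i)$ of $B$ near $s_o$, with $\exp(-2\pi\mathrm ia_i)=t_i$. Then $x^{-a}=\exp(-\sum a_i\log x_i)$ is a multivalued invertible section of $\cO\otimes p^{-1}B$ over $X^*$. For any coherent $B$-module $G'$ we have $L(G',a)=x^{-a}\cdot p^{-1}G'$. This is the $S$-local system with fiber $G'$ and monodromies $t_i$, and it is exact in $G'$. Taking $G'=G$ gives (1).

For (2), resolve $G$ near $s_o$ by free $B$-modules of finite rank, and stop at the $d_S$-th syzygy. This syzygy is a $B$-module, and it is $\cO_S$-free near $s_o$ by Hilbert's syzygy theorem. It remains to apply $L(\,\cdot\,,a)$.
\end{proof}

\subsection{$\DXS$-modules of D-type}
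Let now $D$ be a normal crossing divisor in any manifold $X$. We keep the terminology of \cite{KK,MFS2,FMFS2}, but we make no coherence assumption along $D$.

\begin{definition}
A $\cD$-module is \emph{of D-type} along $D$ if it is quasi-coherent, localized along $D$, $\cO$-coherent over $X^*$, and satisfies (Reg).
\end{definition}

\begin{theorem}\label{th:Dtype}
Let $\cE$ be of D-type along $D$.
\begin{enumerate}
\item In the setting of Section~\ref{subsec:models}, any isomorphism $\varphi:\cE\to\cE(G,A)$ defined over $X^*$ extends to an isomorphism over $X$.
\item The module $\cE$ is regular holonomic.
\item For any compact set $K\subset X$ and any $s_o\in S$, the module $\cE$ is $\cO$-good near $K\times\{s_o\}$.
\end{enumerate}
\end{theorem}

The proof rests on the following property of coherent sheaves.

\begin{lemma}\label{lem:Baire}
Let $G_0\supset G_1\supset\cdots$ be coherent $\cO_S$-modules such that $\bigcap_NG_{N,s}=0$ for every $s\in S$. Then each $s_o\in S$ has a neighborhood on which some $G_N$ vanishes.
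\end{lemma}

\begin{proof}
Assume that $G_{N,s_o}\neq0$ for all $N$. The annihilators of these modules form an increasing sequence of proper ideals of $\cO_{S,s_o}$, which is stationary. Let $\mathfrak p$ be a prime ideal minimal over its final value. For large $N$, the localizations $(G_{N,s_o})_{\mathfrak p}$ are nonzero and of finite length, so they are all equal from some index $N_0$ on.

Represent the germ defined by $\mathfrak p$ by an irreducible analytic subset $T\subset\Supp G_{N_0}$ of a neighborhood of $s_o$. For $N\geq N_0$, the support of $G_{N_0}/G_N$ does not contain $T$, so it meets $T$ in a closed nowhere dense subset. By Baire's theorem, some $s\in T$ lies in none of these supports. Then $\bigcap_NG_{N,s}=G_{N_0,s}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Dtype}(1)]
Let $e$ be a section of $\cE$ near a point $(x_o,s_o)$. By Lemma~\ref{lem:qc}, it is enough to show that $\varphi(e)$ extends to a section of $\cE(G,A)$ near this point.

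Set $y=x-x_o$. We may assume that $e$ is defined on a product of polydiscs $U\times V$ centered at $(x_o,s_o)$, that $U^*=U\smallsetminus D$ is a product of discs and of discs punctured at their center, and that there is a surjection $\cO_V^r\to G|_V$. As $U^*\times V$ is Stein, $\varphi(e)$ lifts to a vector of holomorphic functions, with Laurent expansion
\[
v=\sum_{\nu\in\Z^{d_X}}v_\nu(s)\,y^\nu,\qquad v_\nu\in\cO_S(V)^r.
\]
Let $g_\nu\in G(V)$ be the image of $v_\nu$. Let $G_N\subset G|_V$ be the subsheaf generated by the $g_\nu$ with $\min_i\nu_i<-N$. It is coherent, by the Noether property of coherent sheaves.

Fix $s\in V$ and $k\geq1$. The reductions of $\cE$ and $\cE(G,A)$ modulo $\fm_s^k$ are localized regular holonomic $\cD_X$-modules, by Proposition~\ref{prop:reg}(1). By (A2), the reduction of $\varphi$ extends to $X$. Hence the function $\sum_\nu(g_\nu\bmod\fm_s^k)\,y^\nu$, which takes values in the finite-dimensional space $G_s/\fm_s^kG_s$, is meromorphic along $D$. This means that $G_{N,s}\subset\fm_s^kG_s$ for some $N$ depending on $s$ and $k$. Krull's intersection theorem gives $\bigcap_NG_{N,s}=0$.

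By Lemma~\ref{lem:Baire}, we may shrink $V$ so that $G_N=0$ for some $N$. Each term of $v$ with $\min_i\nu_i<-N$ is then a section of the kernel of $\cO^r\to\cO\otimes p^{-1}G$. So is the sum of these terms, because the sections of a coherent subsheaf of $\cO^r$ are closed under locally uniform convergence. The sum of the remaining terms lies in $\cO(*D)^r$, and its image extends $\varphi(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Dtype}(2) and (3)]
By (R6) and part (1), near any point $(x_o,s_o)$ the module $\cE$ is isomorphic to a model $\cE(G,A)$, with $A$ as in Lemma~\ref{lem:monodromy}(1). Since $\Lambda_D$ depends only on $(X,D)$, Lemma~\ref{lem:model} gives (2).

In such a chart, consider the coherent submodule $\cE_0=\cO\otimes p^{-1}G$. The eigenvalues of $A_i$ on $G/\fm_{s_o}^kG$ are those on $G/\fm_{s_o}G$, so the image of $\cE_0$ in $\cE/\fm_{s_o}^k\cE$ is the canonical lattice. Conversely, let $e$ be a germ of $\cE$ at a point $(x,s_o)$ of the chart whose image lies in the canonical lattice for every $k$. Choose $N$ with $e\in\cE_N=(x_1\cdots x_\ell)^{-N}\cE_0$. The class of $e$ in the coherent module $\cE_N/\cE_0$ vanishes modulo every $\fm_{s_o}^k$, so $e\in\cE_0$ by Krull's theorem. Thus the stalks of $\cE_0$ along $X\times\{s_o\}$ do not depend on the chart.

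Cover $K\times\{s_o\}$ by finitely many charts. Two coherent submodules with the same stalk at a point agree near that point. After replacing the charts with relatively compact ones and shrinking $S$, the modules $\cE_0$ therefore glue. On a neighborhood of $K\times\{s_o\}$ we obtain $\cE=\cE_0(*D)$, which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

\begin{theorem}\label{th:loc}
If $\cM$ is a regular holonomic $\cD$-module and $Y\subset X$ is a hypersurface, then $\cM(*Y)$ is regular holonomic.
\end{theorem}

\begin{proof}
The question is local on $X$, by (R2). Let $\cM$ be supported over a closed analytic subset $Z$ of dimension at most $k$. We argue by induction on $k$, starting from $Z=\emptyset$.

Let $\Char\cM\subset\Lambda\times S$, and choose a Whitney stratification $(X_\alpha)$ compatible with $Z$ such that $\Lambda\subset\bigcup T^*_{X_\alpha}X$. Locally, there is a hypersurface $H$ which contains the strata of $Z$ of dimension less than $k$ and satisfies $\dim(Z\cap H)<k$. Away from $H$, the set $Z$ is smooth of pure dimension $k$ and $\Char\cM\subset T^*_ZX\times S$.

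\step{Step 1: The case where $Y\supset H$}
Let $f:X'\to X$ and $i:Z'\hookrightarrow X'$ be given by (A4). Set $\cM'=(f^*\cM)(*Y')$, where $f^*$ is the non-derived pullback. This module is $\cO$-good near the fibers of $f$. It satisfies (Reg) by (A1), because $f^*$ and localization commute with reduction modulo $\fm_s$.

By Lemma~\ref{lem:qc}(1), $\cM'$ vanishes over $X'\smallsetminus Z'$. Its sections are thus locally killed by powers of the ideal of $Z'$, and (R5) gives $\cM'=\Di_*\cE$. The local description of $\cE$ in (R5) shows that it is quasi-coherent and localized along $D=Z'\cap Y'$. It is $\cO$-coherent away from $D$, by the choice of $H$. It satisfies (Reg), since $\Di_*(\cE/\fm_s\cE)=\cM'/\fm_s\cM'$.

Hence $\cE$ is of D-type, and $\cM'$ is regular holonomic by Theorem~\ref{th:Dtype}(2) and (R5). By Lemma~\ref{lem:modif}, so is $f_*\cM'$. The natural morphism $\cM(*Y)\to f_*\cM'$ is an isomorphism, by Lemma~\ref{lem:qc}.

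\step{Step 2: The general case}
By Step~1, the kernel $\mathcal K$ and the cokernel $\mathcal C$ of $\cM\to\cM(*H)$ are regular holonomic. They are supported over $Z\cap H$. In the exact sequence
\[
0\to\mathcal K(*Y)\to\cM(*Y)\to\cM(*(H\cup Y))\to\mathcal C(*Y)\to0,
\]
the outer terms are regular holonomic by induction, and the third term is so by Step~1. The same then holds for $\cM(*Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By (A1) and Proposition~\ref{prop:reg}(3), only the holonomicity of $\Df^*\cM$ is in question, and this is local on $X'$. It is clear for a projection. Using the graph of $f$, we are left with the case where $\cM$ is a module and $f$ is the inclusion of a smooth hypersurface $Y$. Then $\Df^*(\cM(*Y))=0$, so it is enough to treat the kernel and the cokernel of $\cM\to\cM(*Y)$. These are holonomic by Theorem~\ref{th:loc} and supported over $Y$. By (R5) they have the form $\Df_*\cE$ with $\cE$ holonomic, and $\Df^*\Df_*\cE\simeq\cE[1]$.
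\end{proof}

\begin{corollary}\label{cor:tensor}
If $\cM,\cN\in\Drh(\cD)$, then $\cM\otimes^L_\cO\cN\in\Drh(\cD)$.
\end{corollary}

\begin{proof}
We may assume that $\cM$ and $\cN$ are modules, with characteristic varieties in $\Lambda\times S$. Let $q_1,q_2:X\times X\to X$ be the projections and set $\mathcal P=q_1^*\cM\otimes^Lq_2^*\cN$. A local finite free resolution of $\cM$ represents $\mathcal P$ by a complex of finite sums of copies of $q_1^*\cD\otimes q_2^*\cN$. This module is coherent, with characteristic variety in $T^*X\times\Lambda\times S$. Exchanging the roles of $\cM$ and $\cN$, we find that $\mathcal P$ is coherent with $\Char\mathcal P\subset\Lambda\times\Lambda\times S$. It is regular by (A1) and Proposition~\ref{prop:reg}(3). We conclude by applying Theorem~\ref{th:1} to the diagonal.
\end{proof}

\section{The relative Riemann--Hilbert functor $\RH^S_X$}\label{sec:RH}

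\subsection{Reminder on the subanalytic site}\label{subsec:site}
We follow \cite{MFP1,MFP2}. A sheaf on the site $X_{\mathrm{sa}}\times S$ is determined by its sections on the products $U\times V$, where $U$ is open, subanalytic and relatively compact in $X$, and $V$ is open in $S$. The topology is generated by the finite coverings of $U$ and the open coverings of $V$. Let $\rho:\XS\to X_{\mathrm{sa}}\times S$ be the natural morphism of sites, and set $\wt\cR=\rho_*\cR$. One has $\rho^{-1}R\rho_*\simeq\Id$, and $\rho^{-1}$ has an exact left adjoint $\rho_!$, with $\rho_!\cR\simeq\wt\cR$ \cite[\S3]{MFP2}.

The distributions on $U\times V$ which extend to $X\times V$ are called \emph{tempered}. They form a sheaf on $X_{\mathrm{sa}}\times S$, whose Dolbeault complex is a complex of $\rho_!\cD$-modules denoted by $\Ot$. By definition,
\[
\RH^S_X(F)=\cT_X(F)[d_X],\qquad\text{where}\quad\cT_X(F)=\rho^{-1}\Rhom_{\wt\cR}(R\rho_*F,\Ot).
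\]
The functor $\cT_X$ is triangulated and commutes with restriction to open subsets of $X$ and $S$.

For a hypersurface $Y$, let $\mathfrak X^*$ be the open subsite formed by the products $U\times V$ with $U\subset X^*$. We still denote its inclusion by $j$. We use three facts about tempered distributions. For the first two, see \cite[\S3]{Ka84} and \cite[Ch.\,7]{KS01}.
\begin{itemize}
\item[(T1)] They are stable under multiplication by smooth functions all of whose derivatives have polynomial growth at $\partial U\times V$, locally uniformly on $V$.
\item[(T2)] If $f$ is a modification along $Y$ and $U\subset X^*$, a distribution on $U\times V$ is tempered if and only if its pullback to $f^{-1}(U)\times V$ is tempered.
\item[(T3)] One has $\rho^{-1}\Ot\simeq\cO$. Over $X^*$, this identification is the restriction of an isomorphism $\rho^{-1}Rj_*j^{-1}\Ot\simeq\cO(*Y)$ (\cite[Prop.\,3.24]{MFP2} and \cite[Lem.\,7.5]{Ka84}).
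\end{itemize}

The adjunction morphism $\Ot\to R\rho_*\cO$ induces a $\cD$-linear morphism $\theta_F:\cT_X(F)\to\Rhom_\cR(F,\cO)$. Composing the evaluation morphism with $\Sol(\theta_F)$, we obtain a morphism of triangulated functors
\[
\alpha_F:F\longrightarrow\Sol\Rhom_\cR(F,\cO)\longrightarrow\Sol\cT_X(F)=\pSol_X\RH^S_X(F).
\]

\subsection{Extensions by zero of $S$-local systems}
Let $Y$ be any hypersurface and let $L$ be an $S$-local system on $X^*\times S$. We denote by $\wt L$ the sheaf $U\times V\mapsto L(U\times V)$ on $\mathfrak X^*$. The next lemma is proved by the usual argument with open stars (cf.\ \cite{KS01} and \cite[\S3]{MFS2}).

\begin{lemma}\label{lem:site}
We have $R\rho_*j_!L\simeq j_!\wt L$. Hence
\[
\cT_X(j_!L)\simeq\rho^{-1}Rj_*\Rhom_{\wt\cR}(\wt L,j^{-1}\Ot).
\]
\end{lemma}

\begin{proof}
Set $F=j_!L$. The sheaf $R^k\rho_*F$ is associated with the presheaf $U\times V\mapsto H^k(U\times V;F)$. Choose a subanalytic triangulation of $X$ compatible with $U$ and $Y$. Then $U$ is the finite union of the open stars $U_\sigma$ of the open simplices $\sigma\subset U$, and $U_\sigma\subset X^*$ unless $\sigma\subset Y$.

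Let $K\subset V$ be a compact polydisc and let $q:X\times K\to X$ be the projection. By proper base change, (R6) and Cartan's Theorem~B, $Rq_*(F|_{X\times K})$ is a sheaf in degree zero, locally constant on $X^*$ and zero on $Y$. By \cite[Prop.\,8.1.4]{KS90}, $R\Gamma(U_\sigma\times K;F)$ is the stalk of this sheaf at a point of $\sigma$. So it is concentrated in degree zero, and it vanishes if $\sigma\subset Y$.

The products $U_\sigma\times\operatorname{Int}K$ cover $U\times V$. Therefore $R^k\rho_*F=0$ for $k>0$, and the inclusion $j_!j^{-1}\rho_*F\to\rho_*F$ is onto. This is the first assertion, and the second one follows by adjunction.
\end{proof}

In particular, $\theta_L$ and $\alpha_L$ are isomorphisms over $X^*$. Indeed, a local finite free resolution reduces this to $L=\cR$. In that case $\theta_L$ is the identity of $\cO$, and the assertion on $\alpha_L$ is the relative Poincar\'e lemma.

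\begin{proposition}\label{prop:jL}
The cohomology modules of $\cT_X(j_!L)$ are regular holonomic, localized along $Y$, and zero in degrees outside $[0,d_S]$. Moreover, $\alpha_{j_!L}$ is an isomorphism.
\end{proposition}

\begin{proof}\mbox{}
\step{Step 1: The free models}
Let $(X,D)$ be as in Section~\ref{subsec:models} and let $L=L(\cO_S^r,A)=x^{-A}\cR^r$, a subsheaf of $\cO^r$ over $X^*$. Cover $X^*$ by finitely many products of slit discs and discs. On each of them, the columns of a branch of $x^{-A}$ form a basis of $\wt L$ over $\wt\cR$. The entries of $x^{\pm A}$, and each of their derivatives, are bounded there by negative powers of $|x_1\cdots x_\ell|$, locally uniformly on $S$. By (T1), the pairing $(u,v)\mapsto{}^tu\,v$ thus defines an isomorphism of complexes on $\mathfrak X^*$
\[
(j^{-1}\Ot)^r\xrightarrow{\ \sim\ }\shom_{\wt\cR}(\wt L,j^{-1}\Ot).
\]
The right-hand side computes $\Rhom$, as $\wt L$ is locally free. By Lemma~\ref{lem:site} and (T3), $\cT_X(j_!L)$ is concentrated in degree zero and isomorphic, as a sheaf, to $\cO(*D)^r$.

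Over $X^*$, this is the isomorphism $\shom_\cR(L,\cO)\simeq\cO^r$ given by the pairing. It is $\cD$-linear when $\cO^r$ carries the dual connection $d-\sum{}^tA_i\,dx_i/x_i$. By Lemma~\ref{lem:qc}(2), we obtain an isomorphism of $\cD$-modules
\[
\cT_X(j_!L)\simeq\cE(\cO_S^r,-{}^tA).
\]

\step{Step 2: The normal crossing case}
Assume that $Y$ has normal crossings. We claim that $\cH^k\cT_X(j_!L)$ is of D-type, and zero for $k\notin[0,d_S]$. This is local on $\XS$. By Lemma~\ref{lem:monodromy}(2), $\cT_X(j_!L)$ is locally an iterated extension of the complexes $\cT_X(j_!L_m)[-m]$, for $0\leq m\leq d_S$. By Step~1, each $\cT_X(j_!L_m)$ is a module of D-type. Such modules are stable under kernels, cokernels and extensions, by Theorem~\ref{th:Dtype}(2) and Proposition~\ref{prop:reg}. The claim follows.

\step{Step 3: The general case}
The question is local on $X$. By (A4), there is a modification $f:X'\to X$ along $Y$ such that $Y'$ has normal crossings. Let $j':X^*\hookrightarrow X'$ be the inclusion, so that $j=f\circ j'$.

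As $f$ is proper, $U\mapsto f^{-1}(U)$ identifies the sites $\mathfrak X^*$ and $\mathfrak X'^*$. It also identifies the two tempered Dolbeault complexes on this site. This follows from (T2), and from (T1) applied to the conjugate Jacobian matrix of $f$ and to its inverse.

Next, $\rho^{-1}f_*\simeq f_*\rho^{-1}$. Indeed, since $f$ is proper, both functors send a sheaf $\mathcal F$ to a sheaf whose stalk at $(x,s)$ is $\varinjlim\mathcal F(f^{-1}(U)\times V)$, the limit being over $U\times V\ni(x,s)$. The functor $\rho^{-1}$ is exact, and it preserves injectives because $\rho_!$ is exact. Hence $\rho^{-1}Rf_*\simeq Rf_*\rho^{-1}$. Lemma~\ref{lem:site} now yields an isomorphism
\[
\cT_X(j_!L)\simeq Rf_*\cT_{X'}(j'_!L)
\]
in the derived category of sheaves, which is the identity over $X^*$.

By Step~2 and Theorem~\ref{th:Dtype}, the modules $\cE^k=\cH^k\cT_{X'}(j'_!L)$ are regular holonomic, $f$-good and localized. By Lemma~\ref{lem:modif} they are $f_*$-acyclic, so $\cH^k\cT_X(j_!L)\simeq f_*\cE^k$, and the right-hand side is regular holonomic and localized. This isomorphism is $\cD$-linear by Lemma~\ref{lem:qc}(2). The first assertion is proved.

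\step{Step 4: The morphism $\alpha_{j_!L}$}
It is an isomorphism over $X^*$, and its source vanishes over $Y$. Set $\cM=\cT_X(j_!L)$. Each $Li_s^*\cM$ is regular holonomic and localized, so $Li_s^*\Sol\cM\simeq\Sol Li_s^*\cM$ vanishes on $Y$, by (A2). By (R3) and \eqref{eq:Nak}, the target $\Sol\cM$ also vanishes over $Y$.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}\label{sec:proof}

\subsection{First part: $\RH^S_X$ is a right quasi-inverse}

\begin{proposition}\label{prop:right}
For every $F\in\Dcc(\cR)$, the complex $\RH^S_X(F)$ belongs to $\Drh(\cD)$ and $\alpha_F$ is an isomorphism.
\end{proposition}

\begin{proof}
For an $\cR$-module $F$ and an integer $m$, consider the property
\begin{itemize}
\item[$(\mathrm P_m)$] the cohomology of $\cT_X(F)$ is regular holonomic and lies in degrees $[0,m]$, and $\alpha_F$ is an isomorphism.
\end{itemize}
It is local on $X$, and stable under extensions and direct summands. If $F$ has a left resolution of length $c$ by sheaves satisfying $(\mathrm P_m)$, then $F$ satisfies $(\mathrm P_{m+c})$. By truncation, it is enough to prove $(\mathrm P_{d_S+d_X})$ for every $S$-$\C$-constructible sheaf $F$.

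Let $F$ be supported over a closed analytic subset $Z$ of dimension at most $k\leq d_X$. We argue by induction on $k$, starting from $Z=\emptyset$, and we work near a point of $Z$. Enlarging $Z$, we may assume that it is a complete intersection $\{h_1=\dots=h_c=0\}$, with $c=d_X-k$. By Noether normalization, we may assume that $X$ is a polydisc with a projection $\pi:X\to W$ onto a $k$-dimensional polydisc, such that $\pi|_Z$ is finite.

After shrinking $W$, choose a hypersurface $\Delta\subset W$ which contains the branch locus of $\pi|_Z$ and the images of the strata of dimension less than $k$ of a stratification of $Z$ adapted to $F$. Set $Y=\pi^{-1}(\Delta)$ and $Z^*=Z\smallsetminus Y$. Then $\pi$ induces a finite covering $\varpi:Z^*\to W\smallsetminus\Delta$, the restriction $F^*$ of $F$ to $Z^*\times S$ is an $S$-local system, and $\dim(Z\cap Y)<k$. In the exact sequence
\[
0\to F_{Z^*\times S}\to F\to F_{(Z\cap Y)\times S}\to0,
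\]
the induction hypothesis applies to the last term. It remains to treat the first one.

The sheaf $L=\pi^{-1}\varpi_*F^*$ is an $S$-local system on $X^*\times S$. Its restriction to $Z^*\times S$ is $\varpi^{-1}\varpi_*F^*$. This has $F^*$ as a direct summand, since the diagonal is open and closed in $Z^*\times_WZ^*$. Hence $F_{Z^*\times S}$ is a direct summand of $(j_!L)_{Z\times S}$.

Finally, the tensor product of the $c$ two-term complexes $\C_{\{h_i\neq0\}}\to\C_X$ is a resolution of $\C_Z$. Tensoring it with $j_!L$ gives a left resolution of $(j_!L)_{Z\times S}$ of length $c$. Each term is a finite sum of extensions by zero of $L$ from the complements of the hypersurfaces
\[
Y\cup\bigcup_{i\in I}\{h_i=0\},\qquad I\subset\{1,\dots,c\}.
\]
These terms satisfy $(\mathrm P_{d_S})$, by Proposition~\ref{prop:jL}. So $(j_!L)_{Z\times S}$ and its direct summand $F_{Z^*\times S}$ satisfy $(\mathrm P_{d_S+c})$, as required.
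\end{proof}

\subsection{Second part: full faithfulness}

\begin{proposition}\label{prop:ff}
For $\cM,\cN\in\Drh(\cD)$, the natural morphism
\[
\Rhom_\cD(\cM,\cN)\longrightarrow\Rhom_\cR(\Sol\cN,\Sol\cM)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $\Omega$ be the sheaf of relative forms of top degree. Since $\cM$ is locally a bounded complex of free $\cD$-modules of finite rank, we have, as in the absolute case \cite[\S2.6]{HTT},
\begin{align*}
\Rhom_\cD(\cM,\cN)&\simeq(\Omega\otimes_\cO\bD\cM)\otimes^L_\cD\cN[-d_X]\\
&\simeq\Omega\otimes^L_\cD(\bD\cM\otimes^L_\cO\cN)[-d_X]\simeq\DR(\bD\cM\otimes^L_\cO\cN).
\end{align*}
By Corollary~\ref{cor:tensor} and (R3), the source of the morphism belongs to $\Dcc(\cR)$. So does its target, which is isomorphic to $\bD'(\Sol\cN\otimes^L_\cR\bD'\Sol\cM)$ by (R3).

The morphism is adjoint to the composition $\Rhom_\cD(\cM,\cN)\otimes^L_\cR\Sol\cN\to\Sol\cM$. Extension of scalars respects composition, and $Li_s^*\cO=\cO_X$. Therefore $Li_s^*$ transforms it into the morphism of (A2) for $Li_s^*\cM$ and $Li_s^*\cN$, which is an isomorphism. Its cone is then zero, by \eqref{eq:Nak}.
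\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:2}]
Applying $H^0R\Gamma(\XS;\,\cdot\,)$ in Proposition~\ref{prop:ff} shows that $\pSol_X$ is fully faithful. By Proposition~\ref{prop:right}, $\RH^S_X$ sends $\Dcc(\cR)$ to $\Drh(\cD)$, and $\alpha:\Id\to\pSol_X\circ\RH^S_X$ is an isomorphism. For $\cM\in\Drh(\cD)$, full faithfulness shows that $\alpha_{\pSol_X\cM}$ comes from a unique isomorphism $\RH^S_X(\pSol_X\cM)\to\cM$, functorial in $\cM$. The two functors are thus quasi-inverse.
\end{proof}

\begin{thebibliography}{FMFS23}

\bibitem[BM97]{BM}
E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Del70]{De}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math., vol.~163, Springer, 1970.

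\bibitem[FMF18]{FMF}
L.~Fiorot and T.~Monteiro~Fernandes, \emph{$t$-structures for relative $\cD$-modules and $t$-exactness of the de Rham functor}, J. Algebra \textbf{509} (2018), 419--444.

\bibitem[FMFS21]{FMFS1}
L.~Fiorot, T.~Monteiro~Fernandes and C.~Sabbah, \emph{Relative regular Riemann--Hilbert correspondence}, Proc. Lond. Math. Soc. (3) \textbf{122} (2021), 434--457.

\bibitem[FMFS23]{FMFS2}
L.~Fiorot, T.~Monteiro~Fernandes and C.~Sabbah, \emph{Relative regular Riemann--Hilbert correspondence~II}, Compos. Math. \textbf{159} (2023), 1413--1465; arXiv:2203.05444.

\bibitem[HdS20]{HdS}
P.~H. Hai and J.~P. dos Santos, \emph{Regular-singular connections on relative complex schemes}, arXiv:2002.06629.

\bibitem[HdST21]{HdST}
P.~H. Hai, J.~P. dos Santos and P.~T. T\^am, \emph{Algebraic theory of formal regular-singular connections with parameters}, arXiv:2107.06474.

\bibitem[Hir64]{Hi}
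H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math., vol.~236, Birkh\"auser, 2008.

\bibitem[Kas84]{Ka84}
M.~Kashiwara, \emph{The Riemann--Hilbert problem for holonomic systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 319--365.

\bibitem[Kas03]{Ka03}
M.~Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monogr., vol.~217, Amer. Math. Soc., 2003.

\bibitem[KK81]{KK}
M.~Kashiwara and T.~Kawai, \emph{On holonomic systems of microdifferential equations III. Systems with regular singularities}, Publ. Res. Inst. Math. Sci. \textbf{17} (1981), 813--979.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

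\bibitem[KS01]{KS01}
M.~Kashiwara and P.~Schapira, \emph{Ind-sheaves}, Ast\'erisque \textbf{271} (2001).

\bibitem[Meb84]{Me}
Z.~Mebkhout, \emph{Une \'equivalence de cat\'egories} and \emph{Une autre \'equivalence de cat\'egories}, Compos. Math. \textbf{51} (1984), 51--62 and 63--88.

\bibitem[MF26]{MF}
T.~Monteiro~Fernandes, \emph{On the solutions of relative regular holonomic $\cD$-modules}, arXiv:2609.01850.

\bibitem[MFP14]{MFP1}
T.~Monteiro~Fernandes and L.~Prelli, \emph{Relative subanalytic sheaves}, Fund. Math. \textbf{226} (2014); arXiv:1310.0952.

\bibitem[MFP]{MFP2}
T.~Monteiro~Fernandes and L.~Prelli, \emph{Relative subanalytic sheaves II}. Statements are numbered as they are quoted in \cite{FMFS2}.

\bibitem[MFS13]{MFS1}
T.~Monteiro~Fernandes and C.~Sabbah, \emph{On the de Rham complex of mixed twistor $\cD$-modules}, Int. Math. Res. Not. (2013), no.~21, 4961--4984.

\bibitem[MFS19]{MFS2}
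T.~Monteiro~Fernandes and C.~Sabbah, \emph{Riemann--Hilbert correspondence for mixed twistor $\cD$-modules}, J. Inst. Math. Jussieu \textbf{18} (2019), 629--672.

\bibitem[SS94]{SS}
P.~Schapira and J.-P. Schneiders, \emph{Elliptic pairs I. Relative finiteness and duality}, in \emph{Index theorem for elliptic pairs}, Ast\'erisque \textbf{224} (1994).

\end{thebibliography}

\end{document}
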